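\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thm1}{Theorem 1}
\newtheorem*{thm2}{Theorem 2}
\newtheorem*{thm3}{Theorem 3}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\newcommand{\GZip}{\mathop{\text{$G$-{\tt Zip}}}\nolimits}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Ccal}{\mathcal{C}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Gcal}{\mathcal{G}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Vcal}{\mathcal{V}}
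\newcommand{\zip}{\mathsf{zip}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\tp}[1]{{}^{\mathsf{t}}{#1}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ind}{ind}

\begin{document}

\title{The cone conjecture for Siegel modular varieties via Fourier coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koskivirta's theorem that the weights of Siegel automorphic forms in characteristic $p$ span the same saturated cone as the weights of sections on the stack of $G$-zips. We show that the product of the translates of any Fourier coefficient under the finite Levi group is a section on this stack. The only vanishing result needed is that there are no elliptic modular forms of negative weight. The proof also gives an explicit multiple of the weight, depending only on the genus and on $p$, in which a nonzero section exists.
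\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the weights of vector-valued Siegel automorphic forms modulo $p$. The Cone Conjecture of Goldring--Koskivirta (\cite{GK18}) predicts that the weights of mod $p$ automorphic forms on a Shimura variety of Hodge-type can be read off, up to positive multiples, from the stack of $G$-zips of Pink--Wedhorn--Ziegler (\cite{PWZ}). The most elementary case is that of a compactified modular curve $\overline{Y}$. Its Hodge line bundle $\omega$ has positive degree, so that
\begin{equation}\label{neg-intro}\tag{1}
H^0(\overline{Y},\omega^{-j})=0 \quad \textrm{for all } j>0.
\end{equation}
Koskivirta proved the conjecture for all Siegel modular varieties in \cite{Kos24}. Our purpose is to deduce his theorem directly from \eqref{neg-intro}.

Let us state it. Fix any prime $p$ and put $k=\overline{\FF}_p$. Let $\overline{\Acal}_{n,K}$ be the Siegel modular variety over $k$ of genus $n$ and level $K$, with $K$ hyperspecial at $p$. Let $T$ be the diagonal torus of $G=\GSp_{2n,\FF_p}$ and $L\simeq \GL_n\times \Gm$ the Siegel Levi subgroup. A character $\lambda\in X^*(T)$ determines an induced representation $V_I(\lambda)$ of $L$, and hence vector bundles $\Vcal_I(\lambda)$ on $\overline{\Acal}_{n,K}$ and on the stack $\GZip^\mu$. The two sets to be compared are
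\begin{align*}
C_K(\overline{\FF}_p)&=\{\lambda\in X^*(T) \mid H^0(\overline{\Acal}_{n,K},\Vcal_I(\lambda))\neq 0\},\\
C_{\zip}&=\{\lambda\in X^*(T) \mid H^0(\GZip^\mu,\Vcal_I(\lambda))\neq 0\}.
\end{align*}
For $n=1$ the curve $\overline{\Acal}_{1,K}$ is affine, and sections are understood, as usual, to be regular at the cusps. The saturation of a subset $C\subset X^*(T)$ consists of the characters having a positive multiple in $C$. We write $\Ccal(\overline{\FF}_p)$ and $\Ccal_{\zip}$ for the saturations of the two sets above.

\begin{thm1}[{\cite[Theorem 1]{Kos24}}]
For all $n$, $p$ and $K$ as above, $\Ccal(\overline{\FF}_p)=\Ccal_{\zip}$.
\end{thm1}

Before \cite{Kos24}, the conjecture had been established for Hilbert--Blumenthal varieties (\cite{GK18}, see also Diamond--Kassaei \cite{DK}) and for several groups of small rank, among them $\GSp_4$ and, for $p\geq 5$, $\GSp_6$ (\cite{GK18,GK22}). The proof in \cite{Kos24} is the only one we know of for general $n$. It has three steps. First, the ring of automorphic forms is shown to be integral over a subring of forms ``of trivial-type''; this uses the irreducibility of the non-ordinary locus. Next, the density of ordinary Hecke orbits (\cite{Chai}) and the Hecke invariance of stable base loci (\cite{Kos23}) provide a form of trivial-type whose restriction to a Hilbert--Blumenthal subvariety is nonzero. Finally, one applies the Cone Conjecture for that subvariety.

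None of these steps is needed below. Our argument also controls the multiple of the weight:

\begin{thm2}
Put $D=|L(\FF_p)|$. If $\lambda\in C_K(\overline{\FF}_p)$, then $D\lambda\in C_{\zip}$.
\end{thm2}

A bound of this size appears in \cite[Remark 6.5.2]{Kos24}, conditionally on a question about Hilbert--Blumenthal subvarieties which is left open there.

Here is the idea of the proof. Let $V_I(\lambda)_{\leq 0}$ be the sum of the weight spaces of $V_I(\lambda)$ on which $\diag(1,\dots,1,t)\in \GL_n$ acts by a non-positive power of $t$. By \cite{Kos19}, sections on $\GZip^\mu$ are the same as $L(\FF_p)$-invariant vectors in $V_I(\lambda)_{\leq 0}$. So the task is to construct a single vector, and the Fourier coefficients of a form $f$ are a natural supply of vectors in $V_I(\lambda)$. We show:

\begin{thm3}
Let $a\in V_I(\lambda)$ be a Fourier coefficient of a Siegel automorphic form over $k$ of weight $\lambda$. Then $h\cdot a\in V_I(\lambda)_{\leq 0}$ for every $h\in \GL_n(\FF_p)$.
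\end{thm3}

Theorems 1 and 2 follow by multiplying together the translates of one nonzero coefficient. To prove Theorem 3, we first observe that the value of $f$ at a product $A'\times E$, with $E$ an elliptic curve, lies in $V_I(\lambda)_{\leq 0}$: let $E$ vary and apply \eqref{neg-intro}. We then evaluate $f$ at the totally degenerate abelian variety with period matrix $t^S$, where $S=g\,\tp{g}$ for an integral lift $g$ of $h$. This variety is isogenous to a power of a Tate curve, by an isogeny whose differential is $h$. Lastly, there is enough freedom in the choice of $g$ to make any given Fourier coefficient appear alone in front of some power of $t$.

Several of these ideas have precedents. Norms under $L(\FF_p)$ are used in \cite{Kos19} and \cite{Kos24}, and the plan of detecting $V_I(\lambda)_{\leq 0}$ on a subvariety over which the Hodge bundle splits is taken from \cite{Kos24}. Over $\CC$, a vanishing theorem for vector-valued forms goes back to Freitag (\cite{Fr}), and restriction along $\tau\mapsto S\tau$ is the method by which Poor--Yuen (\cite{PY}) find linear relations among Fourier coefficients. The effect of prime-to-$p$ isogenies on the coordinates at a cusp also plays a role in \cite{Chai}.

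\subsection*{Outline of the paper}
Sections 2 and 3 fix notation and state the results that we quote: the description of sections on $\GZip^\mu$, the map from $\overline{\Acal}_{n,K}$ to this stack, the compactification of Faltings--Chai and Koecher's principle. Theorem 3 is proved in section 4, and Theorems 1 and 2 in section 5.

\section{\texorpdfstring{The stack of $G$-zips}{The stack of G-zips}}

\subsection{Notation}
Let $J$ be the antidiagonal $n\times n$ matrix with entries $1$, and let $G$ be the group of similitudes over $\FF_p$ of the alternating form $\left(\begin{smallmatrix} 0&J\\ -J&0\end{smallmatrix}\right)$. Let $T\subset B\subset P$ be the subgroups of diagonal, lower-triangular and block lower-triangular matrices (with blocks of size $n$). The centralizer $L$ of the cocharacter $\mu(t)=\diag(tI_n,I_n)$ is a Levi subgroup of $P$. We use the identification
\[
\GL_n\times \Gm \simeq L, \qquad (g,c)\mapsto \diag(g,\; cJ\,\tp{g}^{-1}J).
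\]
Exactly one simple root of $G$ is not a root of $L$. Its coroot is $\alpha^\vee(t)=\diag(1,\dots,1,t)\in \GL_n$. For a finite-dimensional algebraic representation $V$ of $\GL_n$ or $L$ over $k$, let $V_j$ be the weight space on which $\alpha^\vee(t)$ acts by $t^j$, and put
\[
V_{\leq 0}=\bigoplus_{j\leq 0}V_j.
\]
For $\lambda\in X^*(T)$, the representation $V_I(\lambda)=\ind_B^P(\lambda)$ is the space of $\varphi\in k[P]$ such that $\varphi(xb)=\lambda(b)^{-1}\varphi(x)$ for $x\in P$ and $b\in B$. The group $L$ acts on it by left translation.

\subsection{Global sections}
The stack $\GZip^\mu$ carries a universal $P$-torsor, which turns $V_I(\lambda)$ into a vector bundle $\Vcal_I(\lambda)$. Its sections have the following group-theoretical description.

\begin{theorem}[{\cite[Theorem 3.7.2]{Kos19}}]\label{thm-zip}
For every $\lambda\in X^*(T)$,
\[
H^0(\GZip^\mu,\Vcal_I(\lambda))\simeq V_I(\lambda)^{L(\FF_p)}\cap V_I(\lambda)_{\leq 0}.
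\]
\end{theorem}

\section{Siegel modular varieties}

\subsection{Moduli description}
Let $K=\GSp_{2n}(\ZZ_p)K^p$, with $K^p\subset \GSp_{2n}(\AA_f^p)$ a sufficiently small compact open subgroup, and write $X_K=\overline{\Acal}_{n,K}$. This $k$-scheme classifies triples $(A,\chi,\eta K^p)$ up to prime-to-$p$ isogeny. Here $A$ is an abelian scheme of dimension $n$, $\chi$ is a prime-to-$p$ polarization taken up to positive elements of $\ZZ_{(p)}^\times$, and $\eta$ is a symplectic similitude from $(\AA_f^p)^{2n}$ to the rational prime-to-$p$ Tate module of $A$. Prime-to-$p$ isogenies induce isomorphisms on Lie algebras, so $\Lie(A)$ defines a vector bundle of rank $n$ on $X_K$.

When $K^p$ is the principal congruence subgroup $K^p(N)$, with $N\geq 3$ prime to $p$, we write $X_N$ for $X_K$. It is also the moduli space of principally polarized abelian schemes with a level $N$ structure, up to isomorphism (\cite[\S1.4.3]{Lan13}). Given $K$ and $\gamma\in \GSp_{2n}(\AA_f^p)$, we have $\gamma^{-1}K^p(N)\gamma\subset K^p$ for suitable $N$, and then
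\begin{equation}\label{eq-hecke}
[\gamma]\colon X_N\to X_K, \qquad (A,\chi,\eta K^p(N))\mapsto (A,\chi,\eta\gamma K^p)
\end{equation}
is a finite \'etale surjection which leaves $A$ and $\Lie(A)$ unchanged.

\subsection{Automorphic vector bundles}\label{sec-bundles}
For an algebraic representation $\rho\colon \GL_{n,k}\to \GL(V)$, let $\Vcal(\rho)$ be the vector bundle on $X_K$ obtained by twisting $V$ by the torsor of bases of $\Lie(A)$. Let $f$ be a section of $\Vcal(\rho)$. If $x\in X_K(F)$ is a point with values in a field $F\supset k$ and $e=(e_1,\dots,e_n)$ is a basis of $\Lie(A_x)$, then $f$ has a value $f(x,e)\in V\otimes_k F$, and
\begin{equation}\label{eq-frame}
f(x,eh)=\rho(h)^{-1}f(x,e), \qquad h\in \GL_n(F).
\end{equation}

De Rham cohomology defines a smooth surjective map $\zeta\colon X_K\to \GZip^\mu$ (\cite{VW,Zh}), and the automorphic bundle $\Vcal_I(\lambda)$ on $X_K$ is the pullback by $\zeta$ of the bundle of the same name. The standard representation of $\GL_n\subset L$ corresponds to the quotient $\Lie(A^\vee)$ of $H^1_{\mathrm{dR}}(A)$. Over $X_N$, the principal polarization identifies this quotient with $\Lie(A)$ and trivializes the line bundle attached to the multiplier $c$. Therefore
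\begin{equation}\label{eq-ident}
\Vcal_I(\lambda)\simeq \Vcal(\rho) \ \textrm{ on } X_N, \qquad \textrm{where } \rho=V_I(\lambda)|_{\GL_n}.
\end{equation}
These are the sign conventions of \cite{Kos24}: the Hodge bundle $\Lie(A)^\vee$ has highest weight $(0,\dots,0,-1)$ for $\GL_n$.

\subsection{Toroidal compactification}
Put $r=n(n+1)/2$. We use the following facts about the compactification attached to a smooth projective cone decomposition $\Sigma$.

\begin{theorem}[{\cite[IV.5--IV.6 and V.5]{FC}}]\label{thm-FC}
Let $N\geq 3$ be prime to $p$.
\begin{enumerate}
\item The scheme $X_N$ is a dense open subscheme of a smooth projective $k$-scheme $X_N^\Sigma$, over which the universal abelian scheme extends to a semi-abelian scheme $\Gcal$.
\item Each connected component of $X_N^\Sigma$ contains a zero-dimensional boundary stratum $z$. Its cone is generated by positive semi-definite matrices $S_1,\dots,S_r$ which form a $\ZZ$-basis of the integral symmetric $n\times n$ matrices. The completed local ring at $z$ is $k[[q_1,\dots,q_r]]$, and the boundary has equation $q_1\cdots q_r=0$. Over this ring, $\Gcal$ is Mumford's principally polarized quotient of $\Gm^n$ with period matrix $\bigl(\prod_{l} q_l^{N(S_l)_{ij}}\bigr)_{i,j}$.
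\end{enumerate}
\end{theorem}

Replacing $\Lie(A)$ by $\Lie(\Gcal)$ extends $\Vcal(\rho)$ to $X_N^\Sigma$. Koecher's principle reads as follows.

\begin{theorem}[{\cite[Theorem 2.3]{Lan16}}]\label{thm-koecher}
For $n\geq 2$, every section of $\Vcal(\rho)$ over $X_N$ extends to $X_N^\Sigma$.
\end{theorem}

For $n=1$, we only consider sections which extend.

\subsection{Fourier expansions}\label{sec-fourier}
Fix $N$ and a point $z$ as in Theorem \ref{thm-FC}. Over $k[[q_1,\dots,q_r]]$, Mumford's construction identifies $\Lie(\Gcal)$ with $\Lie(\Gm^n)$, which has a standard basis $e_{\can}$. In this basis, a section $f\in H^0(X_N,\Vcal(\rho))$ becomes a power series
\[
\sum_{\nu\in \NN^r} a(\nu)\,q_1^{\nu_1}\cdots q_r^{\nu_r}, \qquad a(\nu)\in V.
\]
The vectors $a(\nu)$ are the \emph{Fourier coefficients} of $f$ at $z$. (In the classical indexing, $\nu$ is the half-integral matrix $\xi$ such that $\Tr(\xi S_l)=\nu_l$.) The connected components of $X_N^\Sigma$ are integral, and a noetherian local ring embeds in its completion. Hence a nonzero $f$ has a nonzero Fourier coefficient at some $z$.

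We will specialize this series to one variable. Let $\sigma$ be the open cone of real matrices $S=\sum_l w_lS_l$ with all $w_l>0$. Its elements are interior points of the positive semi-definite cone, so they are positive definite. Put $\langle \nu,S\rangle=\sum_l\nu_lw_l$. If $S\in \sigma$ is integral, the $w_l$ are positive integers, and the substitution $q_l\mapsto t^{w_l}$ defines a point $x_S\in X_N(k((t)))$ such that
\begin{equation}\label{eq-special}
f(x_S,e_{\can})=\sum_{\nu\in \NN^r} a(\nu)\,t^{\langle \nu,S\rangle}.
\end{equation}
Mumford's construction is functorial and commutes with this substitution (\cite[Chapter III]{FC}). Writing $t^v=(t^{v_1},\dots,t^{v_n})$ for $v\in \ZZ^n$, the abelian variety underlying $x_S$ is thus
\[
A_S=\Gm^n\big/\{t^{NSv}\mid v\in \ZZ^n\}.
\]
Its principal polarization $\chi_S$ is given by the map $t^{NSv}\mapsto v$ from the period lattice to the character group $\ZZ^n$ of $\Gm^n$.

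\section{\texorpdfstring{Fourier coefficients in characteristic $p$}{Fourier coefficients in characteristic p}}

Throughout this section, $\rho\colon \GL_{n,k}\to \GL(V)$ is an arbitrary algebraic representation.

\subsection{Restriction to modular curves}

\begin{proposition}\label{prop-product}
Assume $n\geq 2$ and let $f\in H^0(X_K,\Vcal(\rho))$. Let $F\supset k$ be an algebraically closed field. Suppose that $x\in X_K(F)$ is represented by $(A'\times E,\chi,\eta K^p)$, where $A'$ is principally polarized, $E$ is an elliptic curve, $\chi$ is the product polarization and $\eta$ is arbitrary. Let $e$ be a basis with $e_1,\dots,e_{n-1}\in \Lie(A')$ and $e_n\in \Lie(E)$. Then
\[
f(x,e)\in V_{\leq 0}\otimes_k F.
\]
\end{proposition}

\begin{proof}
Choose symplectic bases of the integral prime-to-$p$ Tate modules of $A'$ and $E$, relative to the same system of roots of unity. Together they define a level structure $\eta_0$ on $A'\times E$, and $\eta=\eta_0\gamma$ for some $\gamma\in \GSp_{2n}(\AA_f^p)$. After pulling back $f$ by the map $[\gamma]$ of \eqref{eq-hecke}, we may assume that $X_K=X_M$ for some $M\geq 3$ prime to $p$, and that $\eta=\eta_0$.

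Let $Y$ be the connected component of the modular curve of full level $M$ over $F$ which contains $E$ with its chosen level structure. Let $\overline{Y}$ be its smooth compactification, $\Ecal\to \overline{Y}$ the semi-abelian extension of the universal elliptic curve, and $\omega=\Lie(\Ecal)^\vee$. With the product polarization and level structure, $A'\times \Ecal$ defines a morphism $Y\to X_M$ sending $E$ to $x$. By properness, it extends to $u\colon \overline{Y}\to X_M^\Sigma$. The semi-abelian schemes $u^*\Gcal$ and $A'\times \Ecal$ agree over $Y$, hence over the normal curve $\overline{Y}$ (\cite[I.2.7]{FC}). Using $e_1,\dots,e_{n-1}$ to trivialize $\Lie(A')$, we get $u^*\Lie(\Gcal)=\Ocal^{n-1}\oplus \omega^{-1}$, and therefore
\[
u^*\Vcal(\rho)=\bigoplus_{j\in \ZZ} V_j\otimes_k \omega^{-j}.
\]
By Theorem \ref{thm-koecher}, $u^*f$ is a section of this bundle over all of $\overline{Y}$. The degree of $\omega$ is positive, since the discriminant is a nonzero section of $\omega^{12}$ vanishing at the cusps. So the components of $u^*f$ with $j>0$ are zero. Evaluating at $E$ gives the result.
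\end{proof}

\subsection{Period matrices}
We keep the notation of section \ref{sec-fourier}. The first lemma provides points $x_S$ to which Proposition \ref{prop-product} applies.

\begin{lemma}\label{lem-isogeny}
Let $g\in M_n(\ZZ)$ reduce modulo $p$ to an element $h\in \GL_n(\FF_p)$, and assume that $S=g\,\tp{g}$ lies in $\sigma$. Put $d=|\det(g)|$, and let $E$ be the Tate curve $\Gm/t^{Nd\ZZ}$. There is a prime-to-$p$ isogeny $\phi\colon E^n\to A_S$ such that $\phi^*\chi_S$ is $d$ times the product polarization, and which maps the standard basis of $\Lie(E^n)=\Lie(\Gm^n)$ to $e_{\can}h$.
\end{lemma}

\begin{proof}
Consider the endomorphism of $\Gm^n$ which acts on cocharacters by $g$. It acts on characters by $\tp{g}$ and on the Lie algebra by $h$. For $v\in \ZZ^n$, it sends the period $t^{Ndv}$ of $E^n$ to
\[
t^{Ndgv}=t^{NSv'}, \qquad \textrm{where } v'=d\,\tp{g}^{-1}v\in \ZZ^n.
\]
This is a period of $A_S$, so we obtain a homomorphism $\phi\colon E^n\to A_S$ with differential $h$. The pullback $\phi^*\chi_S$ sends the period $t^{Ndv}$ to the character $\tp{g}v'=dv$, so it is $d$ times the product polarization. In particular $\phi$ is an isogeny of degree $d^n$, which is prime to $p$.
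\end{proof}

The second lemma shows that these points suffice to separate the terms of \eqref{eq-special}.

\begin{lemma}\label{lem-lift}
Let $\nu_0\in \NN^r$ and $h\in \GL_n(\FF_p)$. There is a lift $g\in M_n(\ZZ)$ of $h$ such that $S=g\,\tp{g}$ lies in $\sigma$ and
\begin{equation}\label{eq-isolate}
\langle \nu,S\rangle\neq \langle \nu_0,S\rangle \quad \textrm{for all } \nu\in \NN^r\setminus\{\nu_0\}.
\end{equation}
\end{lemma}

\begin{proof}
Let $U_0\subset \sigma$ be the nonempty open cone defined by $\max_l w_l<2\min_l w_l$. For $S\in U_0$, the equality $\langle \nu,S\rangle=\langle \nu_0,S\rangle$ forces $|\nu|\leq 2|\nu_0|$, where $|\nu|$ is the sum of the coordinates of $\nu$. Removing finitely many hyperplanes from $U_0$ therefore leaves a nonempty open cone $U$ on which \eqref{eq-isolate} holds. The set
\[
\{g\in M_n(\RR)\mid g\,\tp{g}\in U\}
\]
is open and stable under multiplication by positive scalars. It is nonempty because the elements of $U$ are positive definite. Hence it contains arbitrarily large cubes, and so it contains an integral matrix in every residue class modulo $p$.
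\end{proof}

\subsection{Non-positivity of Fourier coefficients}
By \eqref{eq-ident}, Theorem 3 is a special case of the next statement.

\begin{theorem}\label{thm-fourier}
Let $a$ be a Fourier coefficient of a section $f\in H^0(X_N,\Vcal(\rho))$. Then $\rho(h)a\in V_{\leq 0}$ for all $h\in \GL_n(\FF_p)$.
\end{theorem}

\begin{proof}
If $n=1$, then $\Vcal(\rho)=\bigoplus_j V_j\otimes \omega^{-j}$ and each $V_j$ is stable under $\GL_1$, so the claim follows from \eqref{neg-intro}.

Assume $n\geq 2$. Write $a=a(\nu_0)$, let $h\in \GL_n(\FF_p)$, and choose $g$ and $S$ as in Lemma \ref{lem-lift}. Let $F$ be an algebraic closure of $k((t))$. Points of $X_N$ are prime-to-$p$ isogeny classes, so by Lemma \ref{lem-isogeny} the point $x_S\in X_N(F)$ is represented by $E^{n-1}\times E$, with the product polarization and some level structure. Under this identification, $e_{\can}h$ is the standard basis of $\Lie(E^n)$. By Proposition \ref{prop-product}, together with \eqref{eq-frame} and \eqref{eq-special},
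\[
f(x_S,e_{\can}h)=\sum_{\nu\in \NN^r}\rho(h)^{-1}a(\nu)\,t^{\langle \nu,S\rangle} \ \in \ V_{\leq 0}\otimes_k F.
\]
Thus the image of this series in $(V/V_{\leq 0})[[t]]$ is zero. By \eqref{eq-isolate}, the coefficient of $t^{\langle \nu_0,S\rangle}$ is $\rho(h)^{-1}a$, which must then lie in $V_{\leq 0}$. As $h$ was arbitrary, the theorem is proved.
\end{proof}

\section{Main result}

\subsection{Proof of the Cone Conjecture}
The following statement contains Theorems 1 and 2.

\begin{theorem}\label{thm-main}
Let $D=|L(\FF_p)|=(p-1)\,|\GL_n(\FF_p)|$. Then
\[
C_{\zip}\subset C_K(\overline{\FF}_p) \qquad \textrm{and} \qquad D\cdot C_K(\overline{\FF}_p)\subset C_{\zip}.
\]
In particular, $\Ccal(\overline{\FF}_p)=\Ccal_{\zip}$.
\end{theorem}

\begin{proof}
Since $\zeta$ is faithfully flat, pullback by $\zeta$ is injective on sections. This gives the first inclusion.

For the second, let $f$ be a nonzero section of $\Vcal_I(\lambda)$ on $X_K$. Its pullback to a principal level $X_N$ is nonzero, so it has a nonzero Fourier coefficient $a\in V_I(\lambda)$. By Theorem \ref{thm-fourier}, we have $h\cdot a\in V_I(\lambda)_{\leq 0}$ for all $h\in \GL_n(\FF_p)$. The same then holds for all $h\in L(\FF_p)$, because the factor $\Gm$ of $L$ commutes with $\alpha^\vee$ and so preserves $V_I(\lambda)_{\leq 0}$. View these vectors as functions on $P$, and form their product
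\[
\prod_{h\in L(\FF_p)} h\cdot a \ \in \ V_I(D\lambda).
\]
It is nonzero because $k[P]$ is an integral domain. It is fixed by $L(\FF_p)$, which permutes the factors. It lies in $V_I(D\lambda)_{\leq 0}$ because weights add under multiplication. By Theorem \ref{thm-zip}, we conclude that $D\lambda\in C_{\zip}$.
\end{proof}

\subsection{\texorpdfstring{The case $n=2$}{The case n=2}}
As an illustration, we read off the equation of the cone in genus $2$ from Theorem 3. Let $\lambda$ restrict to the weight $(k_1,k_2)$ of $\GL_2$, with $k_1\geq k_2$. Then $V_I(\lambda)=\Sym^{k_1-k_2}\otimes \det^{k_2}$ is a space of binary forms of degree $k_1-k_2$ in $e_1,e_2$. If $k_1>0$, the subspace $V_I(\lambda)_{\leq 0}$ consists of the multiples of $e_1^{k_1}$. Theorem 3 then says that every Fourier coefficient is divisible by $\ell^{k_1}$ for each nonzero $\FF_p$-rational linear form $\ell$, that is, by
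\[
(e_1^pe_2-e_1e_2^p)^{k_1}.
\]
So a nonzero form can exist only if $(p+1)k_1\leq k_1-k_2$. This is the inequality $pk_1+k_2\leq 0$, which cuts out $\Ccal_{\zip}$ among the weights with $k_1\geq k_2$ by \cite[Theorem 3]{Kos19}.

\end{document}
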